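\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\tb}{\textbf}
\newcommand{\pty}[1]{\par\smallskip\noindent{\normalfont\textsc{#1.}}\ }
\newcommand{\step}[1]{\par\medskip\noindent\textsc{$\bullet$ #1:}\ }
\DeclareMathOperator{\PSS}{PSS}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Spectral invariants by changes of time]{Spectral invariants of monotone Lagrangians by changes of time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D40; Secondary 53D12}
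\keywords{Monotone Lagrangian, spectral invariant, flat Hamiltonian connection}

\begin{abstract}
Leclercq and Zapolsky constructed spectral invariants for monotone Lagrangians and established their basic properties. We give a shorter proof of their theorem, in its full generality. The pullback of $H_t\,dt$ by an arbitrary smooth map from a surface to the time interval has zero curvature. Two choices of this map yield the triangle inequality, normalization, non-negativity and Lagrangian control. The argument needs no homotopy invariance, no Sard-type lemma, no filtered PSS map and no deformation within the action spectrum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A spectral invariant records the action level at which a given homology class first appears. The idea goes back to Viterbo \cite{Vit}. It was brought to Hamiltonian Floer theory by Schwarz \cite{Sch} and Oh \cite{Oh05}, and to Lagrangian Floer theory by Oh \cite{Oh97}, Leclercq \cite{Lec} and Monzner--Vichery--Zapolsky \cite{MVZ}. The monotone Lagrangian case is due to Leclercq--Zapolsky \cite{LZ}, whose list of properties is what applications such as \cite{KS} rely on.

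The proof in \cite{LZ} obtains these properties by several different mechanisms. Here we show that the ones requiring most of the preparation are instances of two inequalities, both of which come from the chain rule.

\subsection{Main result}

Let $(M^{2n},\omega)$ be a closed connected symplectic manifold. Let $L\subset M$ be a closed connected Lagrangian which is \tb{monotone}: on $\pi_2(M,L)$, area and Maslov index are related by $\omega=\tau\mu$ with $\tau>0$. Its minimal Maslov number is assumed to satisfy $2\leq N_L\leq\infty$. The group $\Gamma=\omega(\pi_2(M,L))\subset\R$ is discrete.

Coefficients are taken in a commutative ring $R$. As in \cite{LZ}, unless $R$ has characteristic $2$ we suppose that $w_2(TL)$ is zero on the image of $\pi_3(M,L)\to\pi_2(L)$. The quantum homology $QH_*(L)$ is then an $R$-algebra with product $\star$ and unit $[L]$, and we suppose $[L]\neq0$.

A \tb{Hamiltonian} is a continuous function on $M\times[0,1]$. The spectral invariant $\ell(\alpha;H)$ of a class $\alpha\in QH_*(L)$ is defined in \S\ref{sec:def}, and $\ell_+(H)$ stands for $\ell([L];H)$. Put $\ol H_t=-H_{1-t}$. If $H$ and $K$ vanish near $t=0,1$, then $H\sharp K$ is the function on $M\times[0,2]$ which runs through $H$ and then $K$. Dilating strips identifies its Floer theory, actions included, with that of the Hamiltonian $2(H\sharp K)_{2t}$, and we do not distinguish the two.

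\begin{theo}[Leclercq--Zapolsky]\label{thm:main}
The following hold for all $\alpha,\beta\in QH_*(L)$ and all Hamiltonians $H,K$.
\pty{Finiteness} $\ell(0;H)=-\infty$, and $\ell(\alpha;H)\in\R$ if $\alpha\neq0$.
\pty{Spectrality} If $H$ is smooth and $\alpha\neq0$, then $\ell(\alpha;H)$ lies in the action spectrum $\Spec(H:L)$.
\pty{Ground ring action} $\ell(r\alpha;H)\leq\ell(\alpha;H)$ for $r\in R$, with equality for invertible $r$.
\pty{Normalization} $\ell_+(0)=0$, and $\ell(\alpha;H+c)=\ell(\alpha;H)+\int_0^1c(t)\,dt$ for $c\in C^0([0,1])$.
\pty{Continuity} If $\alpha\neq0$, then
$$\int_0^1\min_M(K_t-H_t)\,dt\leq\ell(\alpha;K)-\ell(\alpha;H)\leq\int_0^1\max_M(K_t-H_t)\,dt\,.$$
\pty{Monotonicity} $H\leq K$ implies $\ell(\alpha;H)\leq\ell(\alpha;K)$.
\pty{Triangle inequality} Whenever $H\sharp K$ is defined,
$$\ell(\alpha\star\beta;H\sharp K)\leq\ell(\beta;H)+\ell(\alpha;K)\,.$$
\pty{Lagrangian control} One has
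$$\int_0^1\min_LH_t\,dt\leq\ell_+(H)\leq\int_0^1\max_LH_t\,dt\,.$$
Hence any of the relations $=$, $\leq$, $\geq$ which holds between $H_t|_L$ and a number $c(t)$ for every $t$ also holds between $\ell_+(H)$ and $\int_0^1c(t)\,dt$.
\pty{Non-negativity} $\ell_+(H)+\ell_+(\ol H)\geq0$.
\end{theo}

\subsection{Overview of the proof}

Let $T\subset\R$ be a compact interval and $F\colon M\times T\to\R$ a continuous function. For $a,b\in T$ define the Hamiltonian ``$F$ from time $a$ to time $b$'' by
$$F^{a,b}_t=(b-a)\,F_{a+(b-a)t}\,.$$
We do not require $a<b$. For example $H^{0,1}=H$, $H^{1,0}=\ol H$ and $H^{0,0}=0$.

\begin{theo}\label{thm:clock}
\begin{enumerate}
\item[(i)] For any three times $t_0,t_1,t_2\in T$, in any order,
$$\ell(\alpha\star\beta;F^{t_0,t_2})\leq\ell(\beta;F^{t_0,t_1})+\ell(\alpha;F^{t_1,t_2})\,.$$
\item[(ii)] If $H$ vanishes on $L\times[0,1]$, then $\ell_+(H)\leq0$.
\end{enumerate}
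\end{theo}

A Floer operation on a surface $\Sigma$ raises the action by at most the curvature of its Hamiltonian term. For every smooth function $\theta\colon\Sigma\to T$, which we call a \tb{clock}, the term $F_\theta\,d\theta$ is flat. It satisfies the required boundary condition if $\theta$ is locally constant on $\partial\Sigma$, which gives (i). It also does so if $F$ vanishes on $L$, which gives (ii).

The times $(0,1,2)$ in (i) give the triangle inequality, and the times $(0,1,0)$ give non-negativity. Part (ii) gives the upper bound in Lagrangian control, and non-negativity converts it into the lower bound.

\subsection{Additional properties}

A longer list of properties appears in \cite[\S4.2]{LZ}. It includes Lagrangian control for all classes, an inequality for the action of $QH_*(M)$, and duality. We prove the extra items as Theorem \ref{thm:more}. They are not used for Theorem \ref{thm:main}.

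\subsection{Relation with previous results}

In \cite{LZ}, actions are estimated in turn for continuation maps, for PSS maps, and for the product on a slit strip. Three of the properties then have their own preparation.
\begin{itemize}
\item The bound $\ell_+(0)\leq0$ comes from comparing $\ell$ with a valuation on the pearl complex.
\item Lagrangian control comes from spectrality for degenerate Hamiltonians, applied along the family $sH$. The same argument is used later for Lagrangian links, see \cite{Chen}.
\item Non-negativity comes from homotopy invariance. That in turn needs spectrality, the nowhere density of the spectrum, and the homotopy invariance of the spectrum of normalized Hamiltonians.
\end{itemize}
Theorem \ref{thm:clock} replaces these three arguments. It also replaces the slit strip and the appeal to invariance under time reparametrization.

The curvature estimate, Lemma \ref{lem:energy}, is standard \cite[\S8]{Sei}, \cite[Chapter 8]{MS}. Deriving the triangle inequality from connections of small or zero curvature is also well established \cite{Sch,Ent,Oh05,KS,AAC}. The closest precedent for $F_\theta\,d\theta$ is the slit model of Abbondandolo--Schwarz \cite{AS}, used in \cite{MVZ,LZ}, where the role of $\theta$ is played by a conformal height coordinate. Another is the use of an autonomous Hamiltonian times a subclosed $1$-form by Abouzaid--Seidel \cite{AbSe}. For periodic orbit spectral invariants, bounds in terms of $H|_L$ have been obtained from energy estimates, see \cite{Alb,CZ}. What we add is to let the clock run backwards, or vary along the boundary, so that the construction behind the triangle inequality proves the three properties above as well. We do not know of an earlier proof along these lines.

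Some short steps are taken over from \cite{LZ} and reproved here. These are the degree argument for finiteness, the linear homotopy for continuity, and the use of $[L]\star[L]=[L]$ to get $\ell_+(0)\geq0$. Our proof of spectrality condenses the compactness argument of \cite{Oh05,LZ}. The last three arguments of \S\ref{sec:more} also follow \cite{LZ}.

\subsection{Discussion}

Like \cite{LZ}, we take as given the Floer--quantum--PSS package, without which $\ell$ is not defined. The facts we quote are listed in \S\ref{sec:background}, and none of them estimates the effect of an operation on the action. They hold equally for the quotient complexes and twisted coefficients allowed in \cite{LZ}, so the proof covers those versions. No statement about spectral invariants is quoted from \cite{LZ}. We do not revisit its other results, such as the Hofer bounds and the applications to rigidity.

\subsection{Overview of the paper}

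After the background in \S\ref{sec:background}, we define $\ell$ and prove the curvature estimate in \S\ref{sec:def}. Theorems \ref{thm:clock} and \ref{thm:main} are proved in \S\ref{sec:main}, and the additional properties in \S\ref{sec:more}.

\section{Background: Floer homology, PSS, and operations}\label{sec:background}

Facts (F1)--(F3) below are established over arbitrary rings in \cite[\S\S3--7]{Zap}. See also \cite{BC} for the monotone theory in characteristic $2$, and \cite[\S\S8--9]{Sei} for perturbation data. We use the convention $\omega(X_H,\cdot)=-dH$ and write $\omega(u)=\int u^*\omega$.

\subsection{Lagrangian Floer homology}

Let $H$ be smooth. A \tb{chord} of $H$ is a trajectory $\gamma\colon[0,1]\to M$ of $X_H$ which has endpoints on $L$ and admits a \tb{capping} $\wh\gamma$, that is, a half-disk bounded by $\gamma$ and a path in $L$. The action of $\wt\gamma=[\gamma,\wh\gamma]$ is
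$$\cA_H(\wt\gamma)=\int_0^1H_t(\gamma(t))\,dt-\omega(\wh\gamma)\,,$$
and $\Spec(H:L)$ is the set of all these numbers. The actions of the cappings of one chord lie in one coset of $\Gamma$. One calls $H$ \tb{nondegenerate} if along each chord the linearized flow takes $T_{\gamma(0)}L$ to a complement of $T_{\gamma(1)}L$.

\medskip\noindent\tb{(F1)} Nondegenerate Hamiltonians are $C^\infty$-dense. Each has finitely many chords and is part of a regular Floer datum $(H,J)$. The Floer complex $CF_*(H:L)$ is a direct sum of $R$-modules indexed by classes of capped chords, and its differential lowers the action. Attaching a disk $A$ to a capping lowers the degree by $\mu(A)$.

\medskip\noindent\tb{(F2)} There is a canonical isomorphism of graded $R$-modules
$$\PSS\colon QH_*(L)\to HF_*(H,J:L)\,.$$

\subsection{Operations}\label{subsec:ops}

Let $\Sigma$ be a disk with finitely many boundary punctures. Each puncture is either an \tb{input}, with a strip-like end $(-\infty,0]\times[0,1]$, or an \tb{output}, with an end $[0,\infty)\times[0,1]$. The coordinates on the ends are $(s,t)$. A smooth $1$-form $\kappa$ on $\Sigma$ with values in $C^\infty(M)$ is \tb{admissible}, with asymptotes $H^j$, if
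\begin{itemize}
\item $\kappa=H^j_t\,dt$ on the $j$-th end for large $|s|$;
\item the function $\kappa(\xi)$ vanishes on $L$ for every $\xi\in T\partial\Sigma$.
\end{itemize}
A perturbation datum is a pair $(\kappa,I)$, where $I$ is a $\Sigma$-dependent compatible almost complex structure, equal to that of a Floer datum $(H^j,J^j)$ far out on the $j$-th end. A \tb{solution} is a map $u\colon(\Sigma,\partial\Sigma)\to(M,L)$ which satisfies $(du-X_\kappa)^{0,1}=0$ and converges exponentially to a chord $\gamma_j$ of $H^j$ on each end.

For $k=0,1,2$, let $\Sigma_k$ have one output, numbered $0$, followed counterclockwise by inputs numbered $1,\dots,k$. Thus $\Sigma_1=\R\times[0,1]$.

\medskip\noindent\tb{(F3)} Let $(H^j,J^j)$, $0\leq j\leq k$, be regular Floer data, and let $\kappa$ be an admissible form on $\Sigma_k$ with asymptotes $H^j$. There are regular perturbation data $(\kappa',I)$ with $\kappa'-\kappa$ arbitrarily $C^1$-small and supported in a fixed compact set. Each of them defines a chain map
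$$\Phi\colon CF_*(H^1:L)\otimes\dots\otimes CF_*(H^k:L)\to CF_*(H^0:L)\,,$$
whose domain is $R$ if $k=0$. The matrix element of $\Phi$ from $(\wt\gamma_1,\dots,\wt\gamma_k)$ to $\wt\gamma_0$ is zero unless some solution $u$ with these limits satisfies
\begin{equation}\label{eq:cap}
\omega(\wh\gamma_0)=\omega(u)+\sum_{j=1}^k\omega(\wh\gamma_j)\,.
\end{equation}
Under PSS, the map induced by $\Phi$ sends $\alpha_1\otimes\dots\otimes\alpha_k$ to $\alpha_1\star\dots\star\alpha_k$. For $k=1$ this is the identity, and for $k=0$ the empty product is $[L]$.

\section{Lagrangian spectral invariants: definition and basic estimate}\label{sec:def}

\subsection{Nondegenerate Hamiltonians}

Let $(H,J)$ be regular. For a chain $x$, let $\cA_H(x)$ be the largest action of a capped chord at which $x$ has a nonzero component, with $\cA_H(0)=-\infty$. Define
\begin{equation}\label{eq:def}
\ell(\alpha;H,J)=\inf\big\{\cA_H(x)\,|\,x\text{ is a cycle representing }\PSS(\alpha)\big\}\,.
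\end{equation}
Equivalently, this is the infimum of those $a$ for which $\PSS(\alpha)$ comes from the subcomplex of action $<a$, as in \cite{LZ}. For $\alpha=0$ it equals $-\infty$.

\begin{lemma}\label{lem:finite}
If $\alpha\neq0$, then $\ell(\alpha;H,J)$ is finite and lies in $\Spec(H:L)$.
\end{lemma}

\begin{proof}
Choose a degree $d$ in which $\alpha$ has a nonzero component. Every cycle in \eqref{eq:def} involves a capped chord of degree $d$. By monotonicity, the action of a capped chord is determined by the chord and the degree. So only finitely many actions occur in degree $d$, and the infimum is finite. It lies in the spectrum because the latter is contained in finitely many cosets of $\Gamma$, and is therefore closed.
\end{proof}

\subsection{The curvature estimate}

Write an admissible form in local conformal coordinates as $\kappa=P\,ds+Q\,dt$. Its \tb{curvature}
$$\cR_\kappa=\big(\partial_sQ-\partial_tP+\omega(X_P,X_Q)\big)\,ds\wedge dt$$
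is a globally defined, compactly supported $2$-form on $\Sigma$ with values in $C^\infty(M)$. Maximizing its coefficient over $M$ at each point of $\Sigma$, we obtain a number
$$\rho(\kappa)=\int_\Sigma\max_M\cR_\kappa\,.$$

\begin{lemma}\label{lem:energy}
Put $\epsilon_j=1$ for outputs and $\epsilon_j=-1$ for inputs. Every solution $u$ for $(\kappa,I)$ satisfies
$$\sum_j\epsilon_j\int_0^1H^j_t(\gamma_j(t))\,dt-\omega(u)\leq\rho(\kappa)\,.$$
\end{lemma}

\begin{proof}
Locally the equation reads $\partial_tu-X_Q=I(\partial_su-X_P)$. Since $I$ is compatible with $\omega$,
\begin{align*}
0&\leq\omega(\partial_su-X_P,\partial_tu-X_Q)\\
&=\omega(\partial_su,\partial_tu)-d_MQ(\partial_su)+d_MP(\partial_tu)+\omega(X_P,X_Q)\,.
\end{align*}
The last line is the coefficient of $u^*\omega-d(\kappa(u))+\cR_\kappa(u)$, where $\kappa(u)$ and $\cR_\kappa(u)$ are the real forms obtained by evaluating at $u$. Integrate over $\Sigma$. The form $\kappa(u)$ restricts to zero on $\partial\Sigma$, so Stokes' theorem gives $\int_\Sigma d(\kappa(u))=\sum_j\epsilon_j\int_0^1H^j_t(\gamma_j)\,dt$. Finally, $\int_\Sigma\cR_\kappa(u)\leq\rho(\kappa)$.
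\end{proof}

In the situation of (F3) it follows that
\begin{equation}\label{eq:reg}
\ell(\alpha_1\star\dots\star\alpha_k;H^0,J^0)\leq\sum_{j=1}^k\ell(\alpha_j;H^j,J^j)+\rho(\kappa)\,.
\end{equation}
Indeed, if the cycles $x_j$ represent $\PSS(\alpha_j)$, then $x_0=\Phi(x_1\otimes\dots\otimes x_k)$ represents the PSS image of the product. Lemma \ref{lem:energy} and \eqref{eq:cap} give $\cA_{H^0}(x_0)\leq\sum_{j\geq1}\cA_{H^j}(x_j)+\rho(\kappa')$. Now take the infimum over the $x_j$ and let $\kappa'\to\kappa$.

\subsection{Continuity and arbitrary Hamiltonians}\label{subsec:cont}

Let $\alpha\neq0$, and let $(H,J)$ and $(K,J')$ be regular. On $\Sigma_1$ take $\kappa=\big(H_t+\chi(s)(K_t-H_t)\big)\,dt$, where $\chi$ is smooth and nondecreasing, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. Its curvature is $\chi'(s)(K_t-H_t)\,ds\wedge dt$, so \eqref{eq:reg} becomes
\begin{equation}\label{eq:cont}
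\ell(\alpha;K,J')-\ell(\alpha;H,J)\leq\int_0^1\max_M(K_t-H_t)\,dt\,.
\end{equation}
Hence $\ell(\alpha;H,J)$ does not depend on $J$, and is $1$-Lipschitz in $H$ for the uniform norm. We define $\ell(\alpha;\cdot)\colon C^0(M\times[0,1])\to\R$ to be its unique continuous extension, for which \eqref{eq:cont} still holds. We set $\ell(0;\cdot)=-\infty$.

\begin{prop}\label{prop:basic}
For every admissible form $\kappa$ on $\Sigma_k$, with possibly degenerate asymptotes $H^j$,
$$\ell(\alpha_1\star\dots\star\alpha_k;H^0)\leq\sum_{j=1}^k\ell(\alpha_j;H^j)+\rho(\kappa)\,.$$
\end{prop}

\begin{proof}
Choose nondegenerate $H^{j,i}\to H^j$ in $C^\infty$ as $i\to\infty$. Let $\chi_j(s)$ be a cutoff function supported in the $j$-th end and equal to $1$ for large $|s|$. The form
$$\kappa_i=\kappa+\sum_{j=0}^k\chi_j(s)(H_t^{j,i}-H_t^j)\,dt$$
is admissible, because $dt$ vanishes on the sides of the ends, and its asymptotes are the $H^{j,i}$. The curvatures $\cR_{\kappa_i}$ are supported in one compact set and converge uniformly to $\cR_\kappa$. Apply \eqref{eq:reg} to $\kappa_i$ and pass to the limit.
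\end{proof}

\section{Spectral invariants: main properties}\label{sec:main}

\subsection{Changes of time}\label{subsec:clock}

\begin{lemma}\label{lem:flat}
For smooth $F\colon M\times T\to\R$ and $\theta\colon\Sigma\to T$, the form $F_\theta\,d\theta$ has zero curvature.
\end{lemma}

\begin{proof}
Here $P=F_\theta\,\partial_s\theta$ and $Q=F_\theta\,\partial_t\theta$. The chain rule gives $\partial_sQ=\partial_tP$. Both $X_P$ and $X_Q$ are multiples of $X_{F_\theta}$, so $\omega(X_P,X_Q)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clock}]
(i) By uniform approximation we may take $F$ smooth. The boundary of $\Sigma_2$ consists of three arcs $C_0,C_1,C_2$, which meet the ends as follows.
\begin{center}
\begin{tabular}{l|ccc}
 & output & input $1$ & input $2$\\ \hline
side $t=0$ & $C_0$ & $C_1$ & $C_0$\\
side $t=1$ & $C_2$ & $C_2$ & $C_1$
\end{tabular}
\end{center}
Choose a clock $\theta\colon\Sigma_2\to T$ which equals $t_i$ on $C_i$ and which, far out on each end, is the affine function of $t$ joining the values on the two sides. These prescriptions agree where they overlap and $T$ is convex, so a partition of unity produces such a $\theta$.

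Since $d\theta$ vanishes on $T\partial\Sigma_2$, the form $F_\theta\,d\theta$ is admissible. Its asymptotes are $F^{t_0,t_2}$ at the output, $F^{t_1,t_2}$ at input $1$, and $F^{t_0,t_1}$ at input $2$. By Lemma \ref{lem:flat} it has $\rho=0$, and Proposition \ref{prop:basic} gives the claim.

(ii) The function $H$ is a uniform limit of smooth functions vanishing on $L\times[0,1]$: cut it off near $L$, then smooth it. So we may take $H$ smooth. Let $\chi_0(s)\in[0,1]$ be a cutoff function on the end of $\Sigma_0$, as above. Put $\theta=\chi_0(s)\,t$ on the end and $\theta=0$ elsewhere. All values of the form $H_\theta\,d\theta$ vanish on $L$, so it is admissible. It has asymptote $H$ and zero curvature. Proposition \ref{prop:basic} with $k=0$ gives $\ell_+(H)\leq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\textsc{Finiteness} holds by the construction in \S\ref{subsec:cont}. \textsc{Continuity} is \eqref{eq:cont} for the pairs $(H,K)$ and $(K,H)$, and it contains \textsc{Monotonicity}. The inequality in \textsc{Ground ring action} follows from $\cA_H(rx)\leq\cA_H(x)$ and passage to the limit. Applying it also to $r^{-1}$ gives the equality.

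\step{Triangle inequality} Apply Theorem \ref{thm:clock}(i) to $F=H\sharp K$ with times $(0,1,2)$.

\step{Normalization} For $K=H+c$ the two bounds in \textsc{Continuity} coincide, which gives the formula for $H+c$. Theorem \ref{thm:clock}(ii) gives $\ell_+(0)\leq0$. Part (i), with $\alpha=\beta=[L]$ and times $(0,0,0)$, gives $\ell_+(0)\leq2\ell_+(0)$. As $\ell_+(0)$ is finite, it is zero.

\step{Non-negativity} Part (i), with $F=H$, $\alpha=\beta=[L]$ and times $(0,1,0)$, reads $0=\ell_+(0)\leq\ell_+(H)+\ell_+(\ol H)$.

\step{Lagrangian control} Put $m(t)=\max_LH_t$ and $G=\max(H-m,0)$. Then $G$ is continuous, vanishes on $L\times[0,1]$, and satisfies $H-G\leq m$. By \textsc{Continuity} and Theorem \ref{thm:clock}(ii),
$$\ell_+(H)\leq\ell_+(G)+\int_0^1m(t)\,dt\leq\int_0^1\max_LH_t\,dt\,.$$
This bound for $\ol H$ and \textsc{Non-negativity} give
$$\ell_+(H)\geq-\ell_+(\ol H)\geq\int_0^1\min_LH_t\,dt\,.$$

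\step{Spectrality} Take nondegenerate $H^i\to H$ in $C^\infty$. By Lemma \ref{lem:finite}, $\ell(\alpha;H^i)$ is the action of a capped chord $[\gamma_i,\wh\gamma_i]$ of $H^i$. Pass to a subsequence along which $\gamma_i(0)$ converges in $L$. Then $\gamma_i$ converges in $C^1$ to a trajectory $\gamma$ of $X_H$ with endpoints on $L$.

Join $\gamma_i$ to $\gamma$ by short geodesics of a metric for which $L$ is totally geodesic. This gives strips with sides on $L$ and with areas tending to $0$. Attaching them to the $\wh\gamma_i$ produces cappings of the single chord $\gamma$, with $\cA_H$-actions $\ell(\alpha;H^i)+o(1)$. These actions converge to $\ell(\alpha;H)$ and lie in one coset of the discrete group $\Gamma$, so eventually they equal $\ell(\alpha;H)$.

\medskip\noindent This completes the proof of Theorem \ref{thm:main}. \qed

\section{Proofs of the additional properties}\label{sec:more}

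The remaining items of \cite[\S4.2]{LZ} concern further structures constructed in \cite{Zap}. We first fix notation. The unfiltered facts we need are stated where they are used.

The summands of the pearl complex computing $QH_*(L)$ are indexed by pairs $(q,A)$, with $q$ a critical point of a Morse function on $L$ and $A\in\pi_2(M,L,q)$. Give $(q,A)$ the action $-\omega(A)$, and let $v(\alpha)$ be the min-max value defined as in \eqref{eq:def}. This number is written $\nu(\alpha)\mathsf A$ in \cite{LZ}.

For $e\in QH_*(M)$, the same min-max in the periodic orbit Floer complex defines $c(e;K)$, which extends continuously to $K\in C^0(M\times S^1)$ \cite{Oh05}.

Let $\cL$ be the orientation local system of $L$. The Floer cochain complex with coefficients in $\cL$ is spanned by the duals of the generators. For a class $\alpha^\vee\in QH^*(L;\cL)$ and nondegenerate $H$, let $\ell(\alpha^\vee;H)$ be the supremum, over cocycles representing $\PSS(\alpha^\vee)$, of the least action in the support. It extends to all $H$ by continuity, as the proof below shows.

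\begin{theo}[Leclercq--Zapolsky]\label{thm:more}
Let $\alpha\neq0$ and let $H,K$ be Hamiltonians.
\pty{Maximum} $\ell(\alpha;H)\leq\ell_+(H)+\ell(\alpha;0)$.
\pty{Lagrangian control for all classes}
$$\int_0^1\min_LH_t\,dt\leq\ell(\alpha;H)-\ell(\alpha;0)\leq\int_0^1\max_LH_t\,dt\,.$$
\pty{Module structure} If $H\sharp K$ is defined and $e\in QH_*(M)$, then the quantum module action satisfies $\ell(e\bullet\alpha;H\sharp K)\leq c(e;K)+\ell(\alpha;H)$.
\pty{Valuation} $\ell(\alpha;0)=v(\alpha)$.
\pty{Symplectic invariance} If $\psi$ is a symplectomorphism and $\ell'$ is the invariant of $\psi(L)$, then $\ell'(\psi_*\alpha;H\circ\psi^{-1})=\ell(\alpha;H)$.
\pty{Novikov action} If a group of disk classes acts on the complexes by recapping, its elements $A$ satisfy $\ell(A\cdot\alpha;H)=\ell(\alpha;H)-\omega(A)$.
\pty{Duality} If $\alpha^\vee\in QH^{n-*}(L;\cL)$ is the class dual to $\alpha$, then
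$$-\ell(\alpha;\ol H)=\ell(\alpha^\vee;H)\leq\inf\big\{\ell(\beta;H)\,|\,\beta\in QH_{n-*}(L;\cL),\ \langle\alpha^\vee,\beta\rangle\neq0\big\}\,.$$
Equality holds when $R$ is a field and the Floer complexes have finite dimension in each degree.
\end{theo}

\begin{proof}
We treat the items in order.

\step{Maximum and Lagrangian control} Apply Theorem \ref{thm:clock}(i) to the product $[L]\star\alpha$, with times $(0,1,0)$ and $(0,0,1)$. This gives
$$-\ell_+(\ol H)\leq\ell(\alpha;H)-\ell(\alpha;0)\leq\ell_+(H)\,,$$
and Theorem \ref{thm:main} bounds the outer terms.

\step{Module structure} The operation $\bullet$ is defined on the strip with one additional input at an interior puncture, with end $(-\infty,0]\times S^1$. Fact (F3) holds for it, with the periodic orbit complex at that input. The proofs of Lemma \ref{lem:energy} and Proposition \ref{prop:basic} apply unchanged, with $c$ in place of $\ell$ at that input. So it suffices to find a flat admissible form with the right asymptotes.

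Cut the surface along an arc which leaves the interior puncture along the ray $t=0$ and ends on the upper side of the strip. The result is a disk with three ends arranged as in \S\ref{subsec:clock}, the cut cylinder being input $1$. Take $F=H\sharp K$ and a clock with times $(0,1,2)$, constant near each of the two corners. Since $F$ vanishes near times $1$ and $2$, the form $F_\theta\,d\theta$ vanishes near both banks of the cut. It therefore descends to the required form on the uncut surface.

\step{Valuation} Let $H$ be nondegenerate. The chain maps inducing PSS and its inverse count a solution $u$ on a disk with one puncture, joined by gradient lines to holomorphic disks of total area $E\geq0$. The puncture is an output for PSS and an input for the inverse. A nonzero matrix element between $(q,A)$ and $\wt\gamma$ requires, respectively,
$$\omega(\wh\gamma)=\omega(A)+E+\omega(u)\qquad\text{or}\qquad\omega(A)=\omega(\wh\gamma)+\omega(u)+E\,.$$
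In both cases the perturbation form may be taken arbitrarily close to $\chi(s)H_t\,dt$, with $\chi$ a monotone cutoff on the end. This form has $\rho\leq\|H\|_{C^0}$. By Lemma \ref{lem:energy}, both chain maps raise the action by at most $\|H\|_{C^0}$ plus an arbitrarily small error. Hence $|\ell(\alpha;H)-v(\alpha)|\leq\|H\|_{C^0}$, and we let $H\to0$.

\step{Symplectic invariance and Novikov action} For regular data, composition with $\psi$ and recapping by $A$ are isomorphisms of Floer complexes which commute with PSS. The first preserves actions and the second lowers them by $\omega(A)$. Use \eqref{eq:def} and continuity.

\step{Duality} Let $H$ be nondegenerate. Time reversal identifies $CF_*(\ol H:L)$ with $CF^{n-*}(H:L;\cL)$, changes the sign of every action, and takes $\PSS(\alpha)$ to $\PSS(\alpha^\vee)$. This gives the first equality. A cocycle and a cycle with nonzero pairing share a generator, which gives the inequality.

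Now make the extra assumptions, and take $a>\ell(\alpha^\vee;H)$ and a cocycle $\xi$ representing $\PSS(\alpha^\vee)$. The restriction of $\xi$ to the subcomplex of action $\leq a$ is not a coboundary, for otherwise $\xi$ would be cohomologous to a cocycle supported in action $>a$. By finite-dimensional linear algebra, $\xi$ is nonzero on a cycle of that subcomplex. The corresponding class $\beta$ has $\langle\alpha^\vee,\beta\rangle\neq0$ and $\ell(\beta;H)\leq a$, which proves equality. All the spectral invariants involved are $1$-Lipschitz in $H$, so the assertions extend to every Hamiltonian.
\end{proof}

\end{document}
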